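\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bs}{\backslash}

\begin{document}
\title{Stallings Graphs, Onto Extensions and Free Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miasnikov, Ventura and Weil conjectured that an extension $H\le J$ inside a free group $\F$ is algebraic whenever the Stallings graph of $H$ maps onto that of $J$ in every basis. Isolated counterexamples are known. The first half of this paper determines exactly where the conjecture fails: every finitely generated $J$ which is neither cyclic nor a free factor of $\F$ has a primitive element whose graph maps onto that of $J$ in every basis of every free extension of $\F$. The second half shows that surjectivity in all these bases can be decided in polynomial space.
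\end{abstract}

\section{Introduction}

Let $\F$ be a free group of finite rank $n$, and let $H\le J$ be finitely generated subgroups of $\F$. The extension $H\le J$ is \emph{algebraic} if no proper free factor of $J$ contains $H$. A basis $X$ of $\F$ determines pointed Stallings core graphs and a unique morphism $\Gamma_X(H)\to\Gamma_X(J)$ \cite{Sta83}. When this morphism is surjective, $H$ \emph{$X$-covers} $J$. Following \cite{MV21}, the extension is \emph{onto} if $H$ $X$-covers $J$ for every basis $X$ of $\F$. It is \emph{fully onto} if this holds for every basis of every free group having $\F$ as a free factor. Algebraic extensions are fully onto, and therefore onto.

\begin{conj*}[{\cite[\S5(1)]{MVW07}}]
Every onto extension is algebraic.
\end{conj*}

Parzanchevski and Puder \cite{PP14} refuted this with $\langle a^2b^2\rangle\le\langle a^2b^2,ab\rangle$ in $\F(a,b)$. They suggested that the conjecture might survive for $n\ge3$, or for fully onto extensions. Kolodner \cite{Kol21} refuted both suggestions by showing that $\langle b^2aba^{-1}\rangle\le\langle b,aba^{-1}\rangle$ is fully onto (his result also allows non-injective substitutions for $a$ and $b$). Mijares and Ventura \cite{MV21} then developed the formal properties of the two relations. Both counterexamples are verified by a case analysis specific to the pair. Our main result is that counterexamples exist for every $J$ for which they are not trivially excluded.

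\begin{thm*}[Thm.\ \ref{thm:main}]
Let $J\le\F$ have finite rank $k\ge2$, and suppose that $J$ is not a free factor of $\F$. Then $J$ has a basis $x_1,\dots,x_k$ such that, in the sequence defined by $x_{i+k}=x_ix_{i+1}$, the extension $\langle x_m\rangle\le J$ is fully onto for all large $m$.
\end{thm*}

Any $k$ consecutive terms of the sequence form a basis of $J$. Hence $J$ is a fully onto extension of free factors of itself of every rank $1,\dots,k-1$. The conjecture, in any of its versions, therefore holds for a given $J$ if and only if $J$ is cyclic or a free factor of $\F$ (Corollary \ref{cor:main}). For $x_1=aba^{-1}$ and $x_2=b$, Kolodner's word is conjugate to $x_4$.

Since being fully onto is so far from being algebraic, one would like to be able to recognize it. The definition involves infinitely many bases, and to our knowledge no decision procedure was known.

\begin{thm*}[Thm.\ \ref{thm:alg}]
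Given generators of $H\le J\le\F$, one can decide in polynomial space whether the extension is fully onto.
\end{thm*}

For the relation ``onto'' we obtain an algorithm in two cases (Proposition \ref{prop:onto}), and leave the general case open.

Both proofs prune a square complex which compares two actions of $\F$ on trees. The complex is modeled on the band complexes of the Rips machine \cite{BF95} and on Guirardel's core \cite{Gui05}. The idea of following a subgroup along such a deformation comes from subfactor projections \cite{BF14}. Section \ref{sec:trees} sets up the complex, and Section \ref{sec:prim} studies the words $x_m$. The two theorems are proved in Sections \ref{sec:counter} and \ref{sec:alg}, and Section \ref{sec:epi} compares the two relations.

\section{Stallings Graphs and Trees}\label{sec:trees}

Fix a basis $X$ of $\F$, with rose $R$ and Cayley tree $T$. Groups act on trees without inversions, and we use basic Bass--Serre theory \cite{Ser80}. For an $\F$-tree $A$, a vertex $o$ and a subgroup $L$, let $A(L,o)$ be the subtree spanned by $Lo$. It is the union of the $L$-translates of the paths $[o,so]$, where $s$ runs over generators of $L$. In particular $\Gamma_X(L)=L\bs T(L,1)$.

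\begin{defn}
A \emph{witness} for $H\le J$ is a triple $(A,o,e)$, where $A$ is an $\F$-tree with trivial edge stabilizers, $o$ is a vertex, and $e$ is an edge of $A(J,o)$ with no $J$-translate in $A(H,o)$.
\end{defn}

\begin{lem}\label{lem:witness}
The extension $H\le J$ fails to be fully onto iff it has a witness, and then it has one on which $\F$ acts freely. It fails to be onto iff it has a witness whose edge is non-separating in $\F\bs A$.
\end{lem}

\begin{proof}
If $H$ does not $Y$-cover $J$, the Cayley tree of $Y$ gives a witness with a free action. Its edge is non-separating when $Y$ is a basis of $\F$.

Conversely, take a witness and collapse all edges outside $\F e$. It remains a witness. If $e$ is non-separating, then $\F=F_1*\langle z\rangle$, where $F_1$ is the stabilizer of $o$ and $zo$ is adjacent to $o$. Let $Y$ consist of $z$ and a basis of $F_1$. If $e$ is separating, then $\F=F_1*F_2$, where the factors stabilize $o$ and an adjacent vertex. As in \cite[\S5]{PP14}, pass to $\F*\langle z\rangle$, and let $Y$ consist of $z$ and bases of $F_1$ and $z^{-1}F_2z$. In both cases, collapse the edges not labeled $z$ in the Cayley tree of $Y$. The $\F$-translates of the edge $(1,z)$ then form a copy of $A$, with $1$ mapping to $o$. So $e$ gives an edge of $\Gamma_Y(J)$ outside the image of $\Gamma_Y(H)$.
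\end{proof}

A \emph{$J$-graph} is a finite connected graph without leaves whose fundamental group is identified with $J$. If $J\ne1$ acts freely on a tree $A$, we write $A_J$ for the minimal invariant subtree, which is the union of the axes. Then $J\bs A_J$ is a $J$-graph. A nontrivial element \emph{misses} an edge of a $J$-graph if its cyclically reduced loop does not cross that edge. A \emph{circle} is an embedded cycle, also regarded as a conjugacy class up to inversion.

\begin{lem}\label{lem:unpointed}
If $w\ne1$, and $(A,o,e)$ is a witness for $\langle w\rangle\le J$ with a free action, then $w$ misses an edge of $J\bs A_J$.
\end{lem}

\begin{proof}
Let $\gamma$ be the shortest path from $o$ to $A_J$. Then $A(J,o)=A_J\cup J\gamma$, while $A(\langle w\rangle,o)$ contains $\gamma$ and the axis of $w$. So $e\subset A_J$, and no $J$-translate of $e$ lies on the axis.
\end{proof}

A finite part of a witness is enough. Fix finite generating sets $S_H,S_J$ of $H,J$. Let $B$ consist of $1$, $X$ and all suffixes of the reduced words in $S_H\cup S_J$. For $a\in X$ put $B_a=\{b\in B: ab\in B\}$, and note that $1\in B_a$.

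\begin{defn}\label{def:pattern}
A \emph{pattern} is a finite tree $P$ spanned by vertices $p_b$ ($b\in B$, repetitions allowed) with the following property. For each $a\in X$, the map $p_b\mapsto p_{ab}$ extends to an embedding $\iota_a:P_a\to P$, where $P_a$ is the subtree spanned by $\{p_b:b\in B_a\}$.

The \emph{orbit graph} is the folded $X$-labeled graph whose vertices are the edges of $P$, with an $a$-arrow from $\iota_a(\varepsilon)$ to $\varepsilon$ for each edge $\varepsilon$ of $P_a$. Its components are the \emph{orbits}, and $P$ is \emph{acyclic} if they are all trees. An orbit is \emph{good} if it contains an edge $\varepsilon$ of some $[p_1,p_s]$, $s\in S_J$, such that no path in it from $\varepsilon$ to an edge of some $[p_1,p_h]$, $h\in S_H$, is labeled by an element of $J$.
\end{defn}

Given a pattern, form a square complex $C$ from $\F\times P$ as follows. For all $g\in\F$ and $a\in X$, attach $P_a\times[0,1]$ by $(y,0)\mapsto(g,\iota_ay)$ and $(y,1)\mapsto(ga,y)$. The group $\F$ acts on $C$, and $C$ projects equivariantly to $T$. The fibers are trees, so $C$ is simply connected. The edges of $\F\times P$ are called \emph{vertical}, and the others \emph{horizontal}. A \emph{track} is a class of vertical edges under the equivalence relation generated by being opposite in a square. The edges $(1,\varepsilon)$ and $(g,\varepsilon')$ lie in one track iff the orbit graph has a path labeled $g$ from $\varepsilon$ to $\varepsilon'$.

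Collapsing the horizontal direction gives a graph $\hat A$ whose edges are the tracks. It is built from the trees $\{g\}\times P$ by gluing them one at a time along subtrees, following $T$. Hence $\hat A$ is a tree in which each $\{g\}\times P$ embeds. Let $\hat o$ be the image of $(1,p_1)$. Since $B$ is closed under suffixes, $(1,p_b)$ is joined horizontally to $(b,p_1)$. So $[\hat o,b\hat o]$ is the image of $[p_1,p_b]$.

\begin{lem}\label{lem:pattern}
The extension $H\le J$ fails to be fully onto iff some acyclic pattern has a good orbit. In that case the pattern can be chosen so that $\F$ acts freely on $\hat A$, and $\hat A$ carries a witness.
\end{lem}

\begin{proof}
For an acyclic pattern, the description of the tracks shows that $\hat A$ has trivial edge stabilizers. It also shows that an edge $\varepsilon$ of $[p_1,p_s]$ satisfies the condition in Definition \ref{def:pattern} iff its track is a witness, with base point $\hat o$.

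Conversely, let $(A,o,e)$ be a witness. After translating $e$ by $J$, it lies on some $[o,so]$ with $s\in S_J$. Let $P$ be the subtree spanned by the points $p_b=bo$, and let $\iota_a$ be translation by $a$. A path labeled $g$ from $\varepsilon$ to $\varepsilon'$ gives $\varepsilon=g\varepsilon'$. So $P$ is acyclic and the orbit of $e$ is good. Finally, $(g,y)\mapsto gy$ induces an equivariant map $\hat A\to A$, so the action on $\hat A$ is free if the action on $A$ is.
\end{proof}

\section{Primitives in $J$}\label{sec:prim}

In this section $J$ is free on $x_1,\dots,x_k$, with $k\ge2$. Let $\theta$ be the automorphism $x_1\mapsto x_2\mapsto\dots\mapsto x_k\mapsto x_1x_2$ (compare \cite{Sta82}). With $x_{i+k}=x_ix_{i+1}$, we have $\theta(x_i)=x_{i+1}$ for all $i$.

\begin{defn}
The \emph{$m$-blocks} are the positive words $\theta^m(x_1),\dots,\theta^m(x_k)$ and their inverses. A nontrivial element is \emph{$m$-deep} if its cyclically reduced word, read cyclically, is a concatenation of $m$-blocks without cancellation.
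\end{defn}

An $m$-deep element is $j$-deep for all $j\le m$, and the primitive element $x_{m+1}$ is $m$-deep.

\begin{lem}\label{lem:blocks}
There is $c\ge1$ such that every positive $c$-block contains $x_1x_2$, and contains $x_ix_l$ for all $2\le i\le k$ and $1\le l\le k$.
\end{lem}

\begin{proof}
The transition graph of $\theta$ is strongly connected and has cycles of lengths $k$ and $k-1$. Hence there is $r$ such that all positive $m$-blocks with $m\ge r$ contain $x_1x_2$. If a positive word contains $x_ix_l$, its image contains $x_{\lambda(i)}x_{\varphi(l)}$, where $x_{\lambda(i)}$ is the last letter of $\theta(x_i)$ and $x_{\varphi(l)}$ is the first letter of $\theta(x_l)$. Here $\varphi$ is a $k$-cycle, $\lambda(1)=2$, and $\lambda$ is a $(k-1)$-cycle on $\{2,\dots,k\}$. So the pairs $(\lambda^t(1),\varphi^t(2))$ with $1\le t\le k(k-1)$ are all the required pairs. Take $c=r+k(k-1)$.
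\end{proof}

In particular, the lengths of the $m$-blocks tend to infinity with $m$. The next two lemmas are elementary versions of facts known for fully irreducible automorphisms; see \cite{KL09} and \cite[Prop.\ 2.4]{BFH97} respectively. Call two nontrivial elements \emph{neighbors} if there is a $J$-graph in which each of them misses some edge.

\begin{lem}\label{lem:nest}
A neighbor of an $(m+3c)$-deep element is $m$-deep.
\end{lem}

\begin{proof}
Call $\{u,v\}$ \emph{separable} if $J=J_1*J_2$ with $J_1,J_2\neq1$, and each of $u,v$ is conjugate into one of the factors. The Whitehead graph of a set of cyclic words has vertices $x_i^{\pm1}$, and an edge $\{y^{-1},z\}$ for each occurrence of a two-letter subword $yz$. Whitehead's lemma \cite{Whi36,Sta99} states that the Whitehead graph of a separable set is disconnected or has a cut vertex.

We first show that if $\{u,v\}$ is separable and $u$ is $(m+c)$-deep, then $v$ is $m$-deep. Suppose that $v$ is $j$-deep for some $j<m$. Write $u=\theta^j(u')$ and $v=\theta^j(v')$ as cyclic words, without cancellation. Then $\{u',v'\}$ is separable, and $u'$ contains a $c$-block. So their Whitehead graph $W$ contains $\{x_1^{-1},x_2\}$ and all $\{x_i^{-1},x_l\}$ with $i\ne1$. We claim that $x_2$ is the only vertex adjacent to $x_1^{-1}$.

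If $k\ge3$, the edges $\{x_i^{-1},x_l\}$ form a $2$-connected graph on the vertices other than $x_1^{-1}$. A second vertex adjacent to $x_1^{-1}$ would make $W$ $2$-connected. If $k=2$, the known edges form the path $x_1^{-1},x_2,x_2^{-1},x_1$, and an edge $\{x_1^{-1},x_1\}$ would close a $4$-cycle. Since $y$ and $y^{-1}$ have equal degrees, the edges $\{x_1^{-1},x_2^{-1}\}$ and $\{x_1,x_2\}$ occur equally often, so the former would also give a $4$-cycle. Whitehead's lemma excludes all of these, which proves the claim. Thus in $v'$ every $x_1$ is followed by $x_2$, and every $x_1^{-1}$ is preceded by $x_2^{-1}$. So $v'$ is a concatenation of $1$-blocks, and $v$ is $(j+1)$-deep. By induction $v$ is $m$-deep.

Now let $u,v$ each miss an edge of a $J$-graph $\Delta$. Choose circles $u_1,v_1$ in the subgraphs which they traverse. The pairs $\{u,u_1\}$ and $\{v_1,v\}$ each miss a common edge, so they are separable. If $u_1,v_1$ are distinct circles, choose edges $e\subset u_1\setminus v_1$ and $e'\subset v_1\setminus u_1$. Some spanning tree avoids both, and it shows that conjugates of $u_1,v_1$ are part of a basis. So $\{u_1,v_1\}$ is separable too. Apply the first assertion three times.
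\end{proof}

\begin{lem}\label{lem:carry}
Let $\Theta$ be a finite folded graph labeled by $x_1,\dots,x_k$, no component of which is a covering of the rose. Then for some $j$, no $j$-block can be read in $\Theta$.
\end{lem}

\begin{proof}
Suppose otherwise. Each $(j+c)$-block contains every $j$-block up to inversion, so all blocks can be read. The positive $m$-blocks thus act on the vertices of $\Theta$ by a $k$-tuple of nonempty partial injections. The tuple for $m$ determines the tuple for $m+1$. Hence some $m$ and $m+r$, with $r\ge c$, have the same tuple $(q_1,\dots,q_k)$.

Each $q_i$ is then the product of the $q_l$ spelled by $\theta^r(x_i)$. This word contains every letter, so all the $q_l$ have domains of the same size. It also contains each word $x_ix_l$ of Lemma \ref{lem:blocks}, so for these pairs the range of $q_i$ equals the domain of $q_l$. Therefore all domains and ranges equal one nonempty set $\Omega$. Complete $\Theta$ to a covering of the rose by attaching infinite trees. The $m$-blocks generate $J$, so the finite set $\Omega$ is $J$-invariant in this covering. Nothing was then attached to the components meeting $\Omega$, a contradiction.
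\end{proof}

\section{The counterexamples}\label{sec:counter}

Let $\Delta_0=J\bs T_J$, and choose a spanning tree $\Sigma$ of $\Delta_0$. The edges outside $\Sigma$ give a basis $x_1,\dots,x_k$ of $J$. A path in $\Delta_0$ \emph{spells} the word formed by its edges outside $\Sigma$. The cyclically reduced loop of an element spells its cyclically reduced word.

\begin{thm}\label{thm:main}
Let $J\le\F$ have finite rank $k\ge2$, and suppose that $J$ is not a free factor of $\F$. Then there are a basis $x_1,\dots,x_k$ of $J$ and a number $M$ such that $\langle w\rangle\le J$ is fully onto for every $M$-deep $w\in J$. In particular, this holds for $w=x_m$ whenever $m>M$.
\end{thm}

\begin{proof}
Let $J^+$ be the stabilizer of $T_J$ in $\F$. Then $\Delta_0\to J^+\bs T_J$ is a covering of finite graphs, so $J$ has finite index in $J^+$.

Suppose that $J\ne J^+$. Take the basis given by Lemma \ref{lem:finite}, applied with $J^+$ in place of $\F$. A free $\F$-tree is a free $J^+$-tree, so $M=4c$ works by Lemmas \ref{lem:witness} and \ref{lem:unpointed}.

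Suppose that $J=J^+$. Take $m$ from Lemma \ref{lem:factor}, and put $M=m+9c$. If $w$ is $M$-deep and $\langle w\rangle\le J$ is not fully onto, Lemma \ref{lem:prune} provides a tree $N$. All circles of $J\bs N_J$ are $m$-deep by Lemma \ref{lem:nest}. By Lemma \ref{lem:factor}, $J$ is then a free factor of $\F$, a contradiction.
\end{proof}

\begin{lem}\label{lem:finite}
Suppose that $1<[\F:J]<\infty$ and $k\ge2$. For a suitable ordering of the basis above, and every free $\F$-tree $A$, a $4c$-deep element misses no edge of $J\bs A_J$.
\end{lem}

\begin{proof}
Here $n\ge2$, the graph $\Delta_0$ is a covering of $R$, and $k=[\F:J](n-1)+1>n$. So two edges outside $\Sigma$ have the same label $a\in X$. Call them $x_1$ and $x_2$. In a $c$-deep word, $x_2^{\pm1}$ occurs more often than $x_1^{\pm1}$, because each $x_1^{\pm1}$ lies in a block $(x_1x_2)^{\pm1}$, and $(x_2x_2)^{\pm1}$ also occurs.

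Suppose that a $4c$-deep element $w$ misses an edge $e$ of $J\bs A_J$. As $A_J=A_\F$, this graph is a covering of $\F\bs A_\F$. The latter has rank at least two, so it has a circle $u$ avoiding the image of $e$. The components $u_1,\dots,u_r$ of the preimage of $u$ miss $e$. They are neighbors of $w$, hence $c$-deep. The same conjugacy classes are represented by the components of the preimage in $\Delta_0$ of the cyclically reduced $X$-word of $u$. Together these loops cross all edges labeled $a$ equally often. So $x_1^{\pm1}$ and $x_2^{\pm1}$ occur equally often in $u_1,\dots,u_r$ in total, a contradiction.
\end{proof}

\begin{lem}\label{lem:prune}
Suppose that $k\ge2$, $w\ne1$, and $\langle w\rangle\le J$ is not fully onto. Then there are a free $\F$-tree $N$ and an equivariant graph morphism $f:N\to T$ such that
\begin{enumerate}
\item $f(N_J)\subset T_J$, and
\item every circle of $J\bs N_J$ is reached from $w$ by passing to a neighbor at most three times.
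\end{enumerate}
\end{lem}

\begin{proof}
Take the pattern of Lemma \ref{lem:pattern}, with its complex $C$ and its free $\F$-tree $\hat A$. By Lemma \ref{lem:unpointed}, $w$ misses an edge of $J\bs\hat A_J$.

The orbits are finite trees, so we can prune them one leaf at a time. In $C$, this means choosing a vertical edge which lies in exactly one square, and deleting all $\F$-translates of the open edge and the open square. We obtain deformation retracts $C=C_0\supset C_1\supset\dots\supset C_\ell$, where $C_\ell$ has no squares. Each track remains nonempty and connected throughout.

Define a graph $N^t$ as follows. Its vertices are the components of the fibers of $C_t\to T$ over vertices, and its edges are the components of the fibers over midpoints of edges. Since $C_t$ is simply connected, $N^t$ is a tree. It has an equivariant morphism $f_t$ to $T$, so the action on it is free. Also $N^0=T$. A vertex $v$ of $N^t$ is a finite vertical tree $V$, and each edge at $v$ is attached along a subtree of $V$, its \emph{base}. A track projects to a subtree of $N^t$, and we say that it \emph{crosses} the edges of that subtree. A track through an edge $\varepsilon\subset V$ has no other edge in $V$. So it crosses exactly those edges at $v$ whose bases contain $\varepsilon$.

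The axis of $g\in J$ in $N^t$ lifts to a $g$-invariant path in $C_t$, made of horizontal edges joined by reduced vertical paths. The axis of $g$ in $\hat A$ is contained in the image of this lift, and it contains every track which the lift traverses exactly once.

Call $t$ \emph{late} if some track which is an edge of $\hat A_J$ crosses no edge of $N^t_J$. In particular $\ell$ is late. We prove three assertions.

\medskip
\emph{(a) If $t$ is not late, then $f_t(N^t_J)\subset T_J$.}
Otherwise, choose a vertex $v$ of $N^t_J$ whose image is farthest from $T_J$. There are at least two edges of $N^t_J$ at $v$, and they all map to the edge of $T$ pointing towards $T_J$. They are distinct components of one fiber, so their bases are disjoint subtrees of $V$. The first edge $\varepsilon$ of a shortest path between two of these bases lies in none of them. Its track $\tau$ therefore meets $N^t_J$ only at $v$. Some axis of an element of $J$ passes through $v$ along the two corresponding edges, and its lift traverses $\tau$ exactly once. So $\tau\subset\hat A_J$, and $t$ is late.

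\medskip
\emph{(b) If $t$ is late, then some neighbor of $w$ is a neighbor of every circle of $\Delta=J\bs N^t_J$.}
Let $\tau$ be a track showing that $t$ is late. It lies on an axis in $\hat A_J$, so the lift of some axis in $N_J^t$ traverses it. This happens at an edge $\varepsilon\subset V$, for a vertex $v$ of $N^t_J$, and $\tau$ meets $N^t_J$ only at $v$. The base of each edge of $N^t_J$ at $v$ lies on one side of $\varepsilon$, and both sides occur.

Split the image of $v$ in $\Delta$ according to these sides, into two vertices joined by a new edge. This gives a $J$-graph $\Delta'$. As $k\ge2$, some circle $u$ of $\Delta'$ avoids the new edge. The lift of an axis of $u$ traverses no $J$-translate of $\tau$. So $u$ misses an edge of $J\bs\hat A_J$, and it is a neighbor of $w$. A circle of $\Delta$ misses an edge of $\Delta$, hence of $\Delta'$, so it is a neighbor of $u$.

\medskip
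\emph{(c) Every circle of $J\bs N^t_J$ is a neighbor of every circle of $J\bs N^{t+1}_J$.}
Deleting an edge and a square splits a vertex of $N^t$ in two. It also splits an edge at that vertex into two edges which share their far endpoint. So $N^t$ is obtained from $N^{t+1}$ by one equivariant fold. Folding only the halves of the two edges next to their common endpoint gives a free $\F$-tree $N'$, which collapses equivariantly onto both $N^t$ and $N^{t+1}$. Thus $J\bs N'_J$ collapses onto both graphs, and the circles of both miss edges in it.

\medskip
Let $t$ be the first late time. If $t=0$, take $N=T$ and use (b). Otherwise take $N=N^{t-1}$. Then (1) follows from (a), and (2) from (b) and (c).
\end{proof}

\begin{lem}\label{lem:factor}
Suppose that $k\ge2$ and that $J$ is the full stabilizer of $T_J$. There is $m$ with the following property. If $f:N\to T$ is an equivariant graph morphism from a free $\F$-tree, $f(N_J)\subset T_J$, and all circles of $J\bs N_J$ are $m$-deep, then $J$ is a free factor of $\F$.
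\end{lem}

\begin{proof}
Let $D$ be the number of vertices of $\Delta_0$. Let $\Theta$ be the fiber product $\Delta_0\times_R\Delta_0$ with its diagonal component removed, immersed in $\Delta_0$ by the first projection. No component of $\Theta$ is a covering of $\Delta_0$. Indeed, such a component would give $T_J\subset gT_J$ with $g\notin J$, and the inclusion would be strict by hypothesis. The trees $g^iT_J$, $i\ge0$, would then be distinct and share a vertex. But a vertex lies in at most $D$ translates of $T_J$.

Collapse each component of the preimage of $\Sigma$ in $\Theta$. The result is a folded graph labeled by $x_1,\dots,x_k$ with the same fundamental groups, so Lemma \ref{lem:carry} applies to it. Hence there is $j$ such that no path in $\Theta$ spells a $j$-block. Let $L$ be the greatest length of a $j$-block. Choose $m\ge j$ so that all $m$-blocks are longer than $2L(2n-2)D$.

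Put $\Delta=J\bs N_J$ and $G=\F\bs N_\F$. We have an immersion $\pi:\Delta\to G$ and an induced map $f:\Delta\to\Delta_0$. The pair $(\pi,f)$ is injective on vertices. Indeed, if $v$ and $gv$ lie in $N_J$, and $f(v)$ and $gf(v)$ lie in one $J$-orbit, then $g\in J$ because the action on $T$ is free. So each vertex of $G$ has at most $D$ preimages. The graph $G$ has at most $2n-2$ vertices of degree at least three, and they cut it into \emph{chains}. Since $\Delta$ has no leaves, every edge of $\Delta$ lies on a lift of a chain, and every circle $u$ of $\Delta$ is a concatenation of at most $(2n-2)D$ such lifts.

For a lift $\gamma$, let $[\gamma]$ be the reduction of the path $f(\gamma)$ in $\Delta_0$. Its $X$-label depends only on the oriented chain $\pi(\gamma)$. The cyclically reduced loop of $u$ in $\Delta_0$ is a concatenation of at most $(2n-2)D$ subpaths of the paths $[\gamma]$ with $\gamma\subset u$. As $u$ is $m$-deep, one of these subpaths spells a word of length at least $2L$, and this word contains a $j$-block. Suppose that the corresponding chain $\pi(\gamma)$ had a second lift $\gamma'$. Then $\gamma$ and $\gamma'$ would start at distinct vertices, with distinct images in $\Delta_0$. So $([\gamma],[\gamma'])$ would be a path in $\Theta$, contrary to the choice of $j$.

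Thus every circle of $\Delta$ contains an edge which is the only preimage of its image in $G$. The other edges form a forest. Extend it to a spanning tree of $\Delta$, and let $e_1,\dots,e_k$ be the remaining edges. The image of this tree avoids the distinct edges $\pi(e_i)$ and connects their endpoints. Hence some spanning tree of $G$ avoids them too. It gives a basis of $\F$ containing letters $z_i=\pi(e_i)$. A conjugate of $J$ has a basis of the form $\alpha_iz_i\beta_i$, where the words $\alpha_i,\beta_i$ involve none of $z_1,\dots,z_k$. So $J$ is a free factor.
\end{proof}

\begin{cor}\label{cor:main}
For a finitely generated $J\le\F$ the following are equivalent:
\begin{enumerate}
\item $J$ is cyclic or a free factor of $\F$;
\item every onto extension $H\le J$ is algebraic;
\item every fully onto extension $H\le J$ is algebraic.
\end{enumerate}
Moreover, if every primitive element of $J$ is primitive in $\F$, then $J$ is a free factor of $\F$.
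\end{cor}

\begin{proof}
Assume (1), and let $H$ lie in a proper free factor $J_1$ of $J$. If $J$ is cyclic then $H=1\neq J$. Otherwise, extend a basis of $J_1$ to one of $J$, and then to a basis $Y$ of $\F$. In both cases the extension is not onto, so (2) holds. Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm:main}.

The last assertion is clear for cyclic $J$. If $J$ is not cyclic and $w$ belongs to a basis $Y$ of $\F$, the single loop $\Gamma_Y(\langle w\rangle)$ cannot map onto $\Gamma_Y(J)$. So Theorem \ref{thm:main} applies again.
\end{proof}

The last assertion is a version for arbitrary subgroups of Lee's theorem \cite{Lee02} that endomorphisms preserving primitivity are automorphisms.

\section{The algorithm}\label{sec:alg}

\begin{thm}\label{thm:alg}
Given $S_H$ and $S_J$ as words in $X$, one can decide in polynomial space whether $H\le J$ is fully onto. In particular, the set of fully onto extensions of $H$ in $\F$ is computable.
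\end{thm}

By Lemma \ref{lem:pattern} we must search for an acyclic pattern with a good orbit. A pattern has at most $|B|$ leaves, but there is no bound on its size. We therefore prune it while remembering only its combinatorial type. The moves are of the kind used in \cite{Mak77} and in Process I of \cite{BF95}.

\paragraph{Summaries.}
Flag a vertex of the orbit graph by $J$ if it lies on some $[p_1,p_s]$, $s\in S_J$, and by $H$ if it lies on some $[p_1,p_h]$, $h\in S_H$. Let $\Gamma=\Gamma_X(J)$, with base point $\otimes$. For any flagged $X$-labeled graph $Q$, give the vertex $(\varepsilon,\otimes)$ of $Q\times_R\Gamma$ the flags of $\varepsilon$. Call a component of this product \emph{good} if it has a flag $J$ and no flag $H$, and call $Q$ good if there is such a component. For an orbit of an acyclic pattern, this agrees with Definition \ref{def:pattern}.

Suppose that $Q$ has one or two distinguished vertices, its \emph{roots}. Its \emph{summary} records which of the vertices $(\text{root},v)$, $v\in\Gamma$, lie in the same component of the product, which flags these components contain, and whether some other component is good. A summary has polynomial size and determines whether $Q$ is good. When graphs are glued at roots and some roots are forgotten, the new summary is computed from the old ones in polynomial time.

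\paragraph{Systems.}
A \emph{system} consists of finitely many disjoint finite paths, called \emph{segments}, and finitely many \emph{bands}. A band is an isomorphism between two subpaths of segments, its \emph{bases}. Segments and bases may be single vertices. Some vertices are declared \emph{pinned}. The \emph{marks} are the pinned vertices and the endpoints of segments and bases, and they divide the segments into \emph{arcs}. Each band is labeled by a summary with two roots, one for each base. Each edge is labeled by a summary with one root, and these labels must be constant on each arc.

The orbit graph of a system is defined as for patterns. To each orbit we associate a flagged graph, by replacing its vertices and arrows with graphs having the prescribed summaries. The system is \emph{good} if all its orbits are trees and one of these graphs is good. This does not depend on the graphs chosen.

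The \emph{type} of a system lists the segments with their ordered marks, the pins, the ends of the bases and how the bands match them, and the labels of arcs and bands. It omits all lengths. We allow abstract types which no system realizes, but require the two bases of a band to be both single vertices or both nontrivial.

A pattern $P$ gives a system $\mathcal S(P)$. Call the $p_b$ and the branch points of $P$ \emph{nodes}, and cut $P$ into segments at the nodes. Cut each $\iota_a$ into nontrivial bands at the vertices $y$ for which $y$ or $\iota_ay$ is a node. Pin all marks. Label each edge by a single vertex with its flags, and each band of $\iota_a$ by an $a$-arrow. The orbit graph is unchanged, and there are $O(n|B|)$ marks and bands.

An \emph{initial type} is one obtained in this way from the same data without lengths: a tree spanned by points $p_b$, and homeomorphic embeddings $\iota_a$ taking $p_b$ to $p_{ab}$, specified by the order of the marks. Such data can be guessed and checked in polynomial space. Any system of initial type glues back to a pattern with the same flagged orbit graph. A type is \emph{final} if it has exactly one arc, this arc lies in no base, and its label is the summary of a good graph.

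\paragraph{Moves.}
There are three moves on systems.
\begin{description}
\item[Collapse.] Let $\alpha$ be an arc lying in exactly one base, of a band $\beta$, and let $\alpha'$ be its image under $\beta$. Delete the interior of $\alpha$. This cuts its segment in two, and cuts $\beta$ into two bands with the same label. To the label of each edge of $\alpha'$, glue the label of $\beta$ followed by that of $\alpha$.
\item[Trim.] If a segment is a single unpinned vertex and carries exactly one base, delete it and its band. The other base may cease to be a mark. In that case we require the labels on its two sides to agree.
\item[Merge.] Suppose that a segment has no pins and carries exactly two bases, which belong to different bands and both equal the whole segment. Delete the segment and compose the two bands, gluing their labels and that of the segment.
\end{description}
In the orbit graph, a move only prunes leaves or suppresses vertices of degree two, and it records them in the labels. So a system is good iff its image under a move is good.

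A \emph{transition} is the same operation performed on a type. For a collapse, it includes a choice of two distinct positions, in the right order in the other base, for the ends of $\alpha'$.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
By Lemmas \ref{lem:pattern}, \ref{lem:sound} and \ref{lem:complete}, the extension fails to be fully onto iff an initial type leads to a final type by transitions through types of size bounded by a fixed polynomial in the input. Such a sequence can be guessed one type at a time. By Savitch's theorem \cite{Sav70}, its existence is decidable in polynomial space. For the last assertion, test each of the finitely many folded quotients of $\Gamma_X(H)$.
\end{proof}

\begin{lem}\label{lem:sound}
If an initial type leads to a final type by transitions, then some acyclic pattern has a good orbit.
\end{lem}

\begin{proof}
A final type is realized by a good system with one edge. It suffices to show that if the target of a transition is realized by a good system, then so is its source. First subdivide every edge in two. This replaces each orbit by two copies of itself, so the system stays good.

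To undo a collapse, join the two segments by a new arc as long as $\alpha'$, and join the two bands across it. To undo a trim, add a vertex and a band. If the other base is not a mark, place it at an interior vertex of the prescribed arc. To undo a merge, insert a segment as long as the bases of the merged band. In each case, assign the labels prescribed by the source type. The resulting system has that type, and the move takes it to the given system. Hence it is good.
\end{proof}

\begin{lem}\label{lem:complete}
If some acyclic pattern has a good orbit, then an initial type leads to a final type through types of polynomially bounded size.
\end{lem}

\begin{proof}
Contract all edges outside the good orbit. This gives a pattern $P$ with a single orbit, which is a good tree. We apply moves to $\mathcal S(P)$ until one edge is left, at which point the type is final.

First we check that the requirement in a trim always holds. A move on a merged band is a succession of moves on its constituents, so merges may be ignored here. Call a pair of vertices matched by a band of $\mathcal S(P)$ a \emph{rung}, and a pair of matched edges a \emph{square}. An unpinned vertex $y$ has two edges in $\mathcal S(P)$, with equal labels. Each rung at $y$ borders two squares, one at each of these edges.

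We claim that when $y$ is trimmed with its last rung $\eta$, its two edges have been collapsed through the two squares along $\eta$, carrying equal labels. Every other rung at $y$ was trimmed earlier, from its other end. By induction, the two squares along that rung were collapsed towards $y$, and contributed equal labels to the two edges. Both edges have been collapsed, and only the squares along $\eta$ were available for this. The claim follows. Now suppose that a vertex ceases to be a mark. Then each rung at it either still has both squares or was trimmed from its other end. By the claim, its two edges have equal labels.

Next consider the \emph{nerve}, the graph whose vertices are the segments and whose edges are the bands. The moves preserve its components, its Euler characteristic $\chi$, and the number $\mu$ of pins. In particular, each component of the nerve always contains a pin. While at least two edges remain, the orbit graph is a nontrivial tree. So every arc lies in a base, and some arc lies in exactly one. We choose moves by the following rules, in order of priority.
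\begin{enumerate}
\item Trim or merge, if possible.
\item If a segment without pins carries at most two bases, collapse an arc at one of its ends.
\item Collapse any arc lying in exactly one base.
\end{enumerate}

Rule 2 can be carried out. The segment is not a whole component of the nerve, so it carries one base, or two bases of different bands. As rule 1 does not apply, the segment is not a single vertex, and its end arcs do not both lie in two bases. So one end arc lies in exactly one base. Collapsing it leaves the endpoint as an unpinned segment with one or two bases, and rule 1 applies next.

Each move either reduces the number of edges, or keeps it and reduces the number of bands. No move deletes the last edge. So we reach a system with one edge.

Finally, let $s$ be the number of segments, with initial value $s_0$. Rule 1 lowers $s$ by one, and rules 2 and 3 raise it by one. When rule 3 is used, every segment without pins has degree at least three in the nerve, and at most $\mu$ segments have pins. The sum of $\deg-2$ over the nerve is $-2\chi$, so $s\le3\mu-2\chi$ at that moment. Since rule 2 is followed by rule 1, we have $s\le\max(s_0,3\mu-2\chi)+2$ throughout. There are $s-\chi$ bands, so all the types have polynomial size.
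\end{proof}

\section{Epilogue}\label{sec:epi}

The extension in \cite{PP14} is onto but not fully onto. The two relations in fact differ in every rank $n\ge2$. Let $J$ be the subgroup of words of even length in $X=\{a_1,\dots,a_n\}$, and let $H=\langle a_1^2,\dots,a_n^2\rangle$. For any basis $Y$ of $\F$, the graph $\Gamma_Y(J)$ is a double covering of the rose. Each $y\in Y$ occurs in the cyclic reduction of some $a_i$, and then $a_i^2$ crosses both edges labeled $y$. So $H\le J$ is onto. On the other hand, the Bass--Serre tree $A$ of $\langle a_1\rangle*\langle a_2,\dots,a_n\rangle$ has two $J$-orbits of edges. If $o$ is the vertex fixed by $a_1$, then $A(J,o)$ contains both orbits and $A(H,o)$ meets only one. So there is a witness.

In two cases our methods also decide the relation ``onto''.

\begin{prop}\label{prop:onto}
\begin{enumerate}
\item If $J$ has finite index in $\F$, one can decide in polynomial space whether $H\le J$ is onto.
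\item Suppose that $n\ge3$, and that $J\cap L$ has infinite index in $L$ for every free factor $L$ of $\F$ of rank at least $n/2$. Then $H\le J$ is onto iff it is fully onto.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Call an orbit of an acyclic pattern \emph{odd} if it has an odd number of edges on some $[p_1,p_a]$, $a\in X$. Equivalently, its edge in $\F\bs\hat A$ is non-separating. By Lemma \ref{lem:witness}, a good odd orbit shows that the extension is not onto.

Conversely, let $(A,o,e)$ be a non-separating witness. Some $[o,ao]$ contains an odd number of translates of $e$. So the associated pattern has an odd orbit $O$ consisting of translates of $e$. Choose a track $\tau$ over $O$ which maps to $e$. No $J$-translate of $\tau$ lies in $\hat A(H,\hat o)$. Being non-separating, $\tau$ lies on the axis of an element of $\F$, and a power of this element lies in $J$. So $\tau$ is a witness, and $O$ is good. It remains to run the algorithm of Section \ref{sec:alg} with the $n$ parities added to the summaries, and to require the final label to be odd.

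(2) Let $(A,o,e)$ be a witness with one orbit of edges. By Lemma \ref{lem:witness}, we may assume that $e$ is separating, and must find a non-separating witness. The stabilizer $L$ of some endpoint $v$ of $e$ has rank at least $n/2>1$. The finitely generated group $K=J\cap L$ has infinite index in $L$. Consider the $g\in L$ for which $ge$ has a $J$-translate in $A(H,o)$. They form finitely many cosets $Kg_1,\dots,Kg_r$, all different from $K$. Choose any further coset $Kg_0\ne K$, and let $S=Kg_0\cup\dots\cup Kg_r$.

Let $T'$ be a Cayley tree of $L$. The limit set of $K$ is closed and nowhere dense in the space of ends of $T'$, and only countably many ends have nontrivial stabilizer. So there is an end $\xi$ with trivial stabilizer such that neither $\xi$ nor any $g_i\xi$ is a limit point of $K$. In $K\bs T'$, the image of each $g_i\xi$ is an end distinct from the image of $\xi$. Hence a sufficiently small half-tree $U$ containing $\xi$ is disjoint from $SU$.

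Choose an edge $e'$ of $U$, with an endpoint $u$. Equivariantly replace $v$ by $T'$, attaching $ge$ at $gu$ for $g\in L$. Lift $o$ to the new tree, so that if $v\in Jo$ then the orbit $Jo$ meets $T'$ in $Kg_0u$. The $J$-translates of the subtree spanned by $Ho$ meet $T'$ inside the span of $Su$, which avoids $U$. So they contain neither $e$ nor $e'$.

If $e'$ lies in the span of $Jo$, it is a non-separating witness. Otherwise, fold $e$ onto $e'$ equivariantly. The result has trivial edge stabilizers, and its quotient is a rose. The reduced image of a geodesic crosses the folded edge iff the geodesic crosses exactly one of $e,e'$. So the folded edge is a non-separating witness.
\end{proof}

We have not settled the decidability of ``onto'' in the remaining cases. The obstacle is that a non-separating witness may become separating when it is replaced by the tree $\hat A$ of its pattern.

\end{document}
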